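\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{On Fano--Enriques threefolds with hyperelliptic cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karzhemanov classified the canonical Gorenstein Fano threefolds
that are not anticanonically embedded and carry an involution
acting freely on a smooth anticanonical surface. We give a short
proof of his theorem which uses no list of Fano threefolds. The
possible cases are read off from a hyperplane section and one
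inequality, and all of them are realized by double covers whose
branch divisor is given by a trinomial.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

This note concerns the following class of varieties.

\begin{definition}
A \emph{Fano--Enriques threefold} is a normal projective threefold
$W$ with canonical singularities such that $-K_W$ is not Cartier
and is $\QQ$-linearly equivalent to an ample Cartier divisor.
\end{definition}

The subject goes back to Fano's work \cite{Fano} on threefolds whose
hyperplane sections are Enriques surfaces. Cheltsov \cite{Cheltsov}
showed that a normal threefold of this kind is either a cone or a
Fano--Enriques threefold. In the second case it is the quotient of a
canonical Gorenstein Fano threefold $X$ by an involution. Through
this cover Bayle \cite{Bayle} and Sano \cite{Sano} classified the
Fano--Enriques threefolds with terminal cyclic quotient
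singularities, and Prokhorov \cite{Prokhorov} found the sharp bound
for the degree. Karzhemanov \cite{Kar} treated the covers for which
$-K_X$ is not very ample.

For integers $d_1\geqslant d_2\geqslant d_3\geqslant0$ let
$\FF(d_1,d_2,d_3)=\mathrm{Proj}\bigl(\bigoplus\OO_{\PP^1}(d_i)\bigr)$
be the rational scroll, with tautological class $M$ and fibre class
$L$. Our aim is a new proof of the main result of \cite{Kar}.

\begin{theorem}[Karzhemanov]
\label{theorem:main}
Let $\tau$ be a regular involution of a Fano threefold $X$ with
canonical Gorenstein singularities. Assume that $\tau$ preserves a
smooth $\mathrm{K3}$ surface $S\in|-K_X|$ and fixes no point of it.
Then $X/\tau$ is a Fano--Enriques threefold with isolated
singularities, and $|-K_X|$ is base point free. If the anticanonical
morphism is not an embedding, then one of the following holds.
\begin{enumerate}
\item\label{case-A} $-K_X^3=4$, and $X$ is a complete intersection
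of a quadric and a quartic in $\PP(1,1,1,1,1,2)$.
\item\label{case-B} There is a double cover $V\to\FF(d_1,d_2,d_3)$,
branched along a member of $|4M-2(d-2)L|$, where $d=d_1+d_2+d_3$,
such that $|-rK_V|$ with $r\gg0$ defines a birational morphism of
$V$ onto $X$. Here $-K_X^3=2d$, and $(d_1,d_2,d_3)$ is one of
\begin{gather*}
(2,1,1),\quad(2,2,2),\quad(2,2,0),\quad(3,3,0),\quad(4,4,0),\\
(3,1,0),\quad(4,2,0),\quad(5,3,0),\quad(6,4,0),\quad(7,5,0),\quad(8,6,0).
\end{gather*}
\end{enumerate}
Case \eqref{case-A} and all eleven cases in \eqref{case-B} occur.
\end{theorem}

\begin{remark}
The statement in \cite{Kar} prints the branch class as $4M-2(2-d)L$.
The sign above is the one forced by the Hurwitz formula, and it is
the one used in the proofs there.
\end{remark}

The proof in \cite{Kar}, the only one we know, selects the triples
from the table in the classification of hyperelliptic Fano
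threefolds into $47$ types \cite{CPS}. It excludes the Veronese cone
by a computation in a weighted projective space, and it lifts the
involution to the scroll by means of minimal models. For existence
it takes three cases from Sano's classification, and treats the
other nine by three tables of equations and a study of their
singularities.

None of these steps is needed below. The image of $S$ is a surface
of minimal degree, and the involution acts freely on the branch
curve. For $-K_X^3>4$ this forces the image to be $\FF_0$ or
$\FF_2$, after which one inequality gives the list. For existence we
take a branch divisor with three terms, and one integral shows that
all the singular examples are canonical.

We keep from \cite{Kar} the reduction to scrolls, the use of the
parity of the degree, the search for fixed points on invariant
rational curves and on the branch locus, and the involution
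\eqref{eq:sigma}. Our trinomials imitate the last equations in
Table~1 there. Bounding the $d_i$ through monomials is the method of
\cite{Reid} and \cite{CPS}. Lemma~\ref{lemma:section} is in the
spirit of Horikawa's models of Enriques surfaces \cite{Horikawa},
and the free action on a branch curve is also used in
\cite{Prokhorov}. The integral is a special case of the
Thom--Sebastiani rule for log canonical thresholds (see
\cite[\S8]{Kollar}). Finally, Lemma~\ref{lemma:canonical} is a case
of Cheltsov's theorem, which \cite{Kar} quotes. For completeness we
prove it, by Cheltsov's extremal ray method and an estimate of Mori
\cite[(2.3.2)]{Mori}. The rest of the paper does not depend on it.

\section{Preliminaries}
\label{section:preliminaries}

We work over $\CC$ and use the basic theorems of the minimal model
program as in \cite{KM}. For a canonical Gorenstein Fano threefold
$X$, Kawamata--Viehweg vanishing and Serre duality give
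\begin{equation}
\label{eq:vanishing}
H^1(X,mK_X)=H^2(X,mK_X)=0\qquad\text{for all }m\in\mathbb{Z}.
\end{equation}
We also need the following standard facts.

\begin{itemize}
\item[(A)] The base locus of an ample complete linear system on a
smooth $\mathrm{K3}$ surface is empty or is one smooth rational
curve (\cite{SD}; see also \cite[Chapter~3]{Reid}).

\item[(B)] If $|-K_X|$ is base point free and not very ample, then
it defines a finite morphism of degree $2$ onto a threefold
$Y\subset\PP^{d+2}$ of degree $d=-\frac12K_X^3$ (see
\cite[Theorem~2.12]{CPS}). Thus $Y$ has minimal degree. A variety of
minimal degree $d\geqslant3$ is a rational normal scroll (possibly a
cone), the Veronese surface, or a cone over the latter. In
particular, it is normal \cite{EH}.

\item[(C)] The scroll $\FF=\FF(d_1,d_2,d_3)$ is the quotient of
$(\CC^2\setminus0)\times(\CC^3\setminus0)$ by the action
$(t_j;x_i)\mapsto(\lambda t_j;\lambda^{-d_i}\mu x_i)$ of
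$(\CC^*)^2$, where $j=0,1$ and $i=1,2,3$. Sections of $pM+qL$ are
the polynomials of weight $\mu^p\lambda^q$. With $d=\sum d_i$ one
has $M^3=d$ and $K_\FF=-3M+(d-2)L$. The morphism given by $|M|$ is
an embedding if $d_3>0$. If $d_2>d_3=0$, it is an embedding off the
curve $C=\{x_1=x_2=0\}$, and its image is a cone over the Hirzebruch
surface $\FF_{d_1-d_2}$, with $C$ going to the vertex. If $d_2=0$
and $d\geqslant2$, the image is singular along a line. See
\cite[Chapter~2]{Reid}.

\item[(D)] Let $\rho\colon V\to\FF$ be a double cover branched along
$D$. Then $K_V=\rho^*(K_\FF+\frac12D)$ is Cartier. Hence $V$ is
canonical if and only if $(\FF,\frac12D)$ is klt
\cite[Proposition~5.20]{KM}. This holds if and only if $1/|F|$ is
locally integrable for the local equations $F$ of $D$
\cite[3.18--3.20]{Kollar}.
\end{itemize}

For the rest of the section $X$, $S$, $\tau$ are as in
Theorem~\ref{theorem:main}. Let $\pi\colon X\to W=X/\tau$ be the
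quotient map, and let $H=\pi(S)$, which is an Enriques surface.

\begin{lemma}
\label{lemma:quotient}
Both $X$ and $W$ have isolated singularities, and $W$ is klt. The
divisor $H$ is ample and Cartier, $-K_W\sim_\QQ H$, and $K_W$ is not
Cartier. The number $d=-\frac12K_X^3$ is even.
\end{lemma}

\begin{proof}
Since $S$ is a smooth Cartier divisor, $X$ is smooth along $S$. The
singular locus of $X$ and the fixed locus of $\tau$ miss the ample
divisor $S$, so they are finite. Therefore $\pi$ is \'etale off a
finite set, and $W$ has isolated klt singularities, none of them on
$H$. Moreover $\pi^*H=S$, so $H$ is ample, and pushing forward
$K_X+S\sim0$ gives $2(K_W+H)\sim0$.

If $K_W$ were Cartier, vanishing would give
$h^0(K_W+H)=\chi(K_W+H)=\chi(\OO_W)=1$. Then $K_W+H\sim0$ and
$K_H\sim0$, which is false. Finally, $d=(H|_H)^2$ is even because
$K_H\equiv0$.
\end{proof}

\begin{lemma}[Cheltsov]
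\label{lemma:canonical}
The singularities of $W$ are canonical.
\end{lemma}

\begin{proof}
Let $f\colon U\to W$ be a minimal model over $W$ of a resolution.
Thus $U$ is terminal and $\QQ$-factorial, $K_U$ is $f$-nef, and $f$
is an isomorphism over the smooth locus. We write $H$ also for
$f^*H$. By the negativity lemma $K_U=f^*K_W-\Delta\equiv-H-\Delta$,
where $\Delta$ is effective and disjoint from $H$. We must show that
$\Delta=0$.

Otherwise $\Delta$ is positive on some extremal ray of
$\overline{\mathrm{NE}}(U)$. As $H$ is nef, this ray is
$K_U$-negative and has a contraction $h\colon U\to T$. A curve
$\Gamma$ contracted by $h$ cannot be contracted by $f$, so
\begin{equation}
\label{eq:length}
-K_U\cdot\Gamma>H\cdot\Gamma\geqslant1.
\end{equation}
A surface in a fibre of $h$ would meet the $\QQ$-Cartier divisor
$\Delta$, and hence would contain a curve disjoint from $H$. So the
fibres have dimension at most one.

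If $\dim T=2$, then a general fibre has $-K_U\cdot\Gamma=2$ and
$H\cdot\Gamma=1$. Thus $T$ is birational to an Enriques surface.
This is impossible, since the klt Fano variety $W$ is rationally
connected \cite{Zhang}.

If $h$ is birational, let $\nu\colon\widetilde\Gamma\to U$ be the
normalization of a contracted curve $\Gamma$, and consider the line
bundle $N=\nu^*\omega_U/\text{torsion}$. We have $R^1h_*\omega_U=0$
by vanishing, $R^2h_*$ is zero on coherent sheaves, and
$\omega_U\to\nu_*N$ has cokernel of finite length. Hence $H^1(N)=0$,
and $\deg N\geqslant-1$. If $rK_U$ is Cartier, then $N^{\otimes r}$
embeds in $\nu^*\OO_U(rK_U)$. So $K_U\cdot\Gamma\geqslant-1$,
contrary to \eqref{eq:length}.
\end{proof}

\begin{lemma}
\label{lemma:free}
The system $|-K_X|$ is base point free.
\end{lemma}

\begin{proof}
By \eqref{eq:vanishing} it cuts out a complete linear system on $S$,
with the same base locus. If this locus is not empty, then by (A) it
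is a $\tau$-invariant $\PP^1$ in $S$. But every automorphism of
$\PP^1$ has a fixed point.
\end{proof}

From now on we assume that the anticanonical morphism
$\varphi\colon X\to Y\subset\PP^{d+2}$ is not an embedding, so that
(B) applies.

\begin{lemma}
\label{lemma:degree-four}
If $d=2$, then $X$ is as in case \eqref{case-A} of
Theorem~\ref{theorem:main}.
\end{lemma}

\begin{proof}
Two general sections $s_1,s_2$ of $-K_X$ cut out a smooth curve of
genus $3$ that doubly covers a conic. Its canonical ring is
$\CC[u_0,u_1,u_2,w]/(q_2(u),\,w^2-q_4(u))$, where $\deg u_i=1$,
$\deg w=2$ and $\deg q_k=k$. By \eqref{eq:vanishing} this ring is
the quotient of $\bigoplus_{m\geqslant0}H^0(X,-mK_X)$ by the regular
sequence $s_1,s_2$. Lifting the generators and the two relations
gives the claim.
\end{proof}

By Lemma~\ref{lemma:quotient} we may now assume that $d\geqslant4$.
Write $S=\varphi^*Z$, where $Z$ is a hyperplane section of $Y$.

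\begin{lemma}
\label{lemma:section}
The surface $Z$ is isomorphic to $\FF_n$ with $n\leqslant2$.
\end{lemma}

\begin{proof}
Since $Y$ is normal, it is the quotient of $X$ by the covering
involution $\iota$. Taking invariants is exact, so $Z=S/\iota$.
Hence $Z$ is an integral surface with at most ordinary double
points. It has minimal degree $d\geqslant4$, and it is not a cone,
because the vertex would have multiplicity $d$. By (B) it is
isomorphic to $\PP^2$ or to some $\FF_n$.

The cover $S\to Z$ is branched along a curve $B\in|-2K_Z|$. As
$\tau$ acts on $|-K_X|$, it induces an automorphism $\bar\tau$ of
$Z$ with $\bar\tau^2=1$. A point of $B$ has only one preimage in
$S$, so \emph{$\bar\tau$ fixes no point of $B$}.

If $Z\simeq\PP^2$, then $\bar\tau$ fixes a line pointwise, and this
line meets $B$. If $Z\simeq\FF_n$ with $n\geqslant3$, then the
negative section $\Sigma\simeq\PP^1$ is invariant and so contains a
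fixed point, while $B\cdot\Sigma=2(2-n)<0$ gives $\Sigma\subset B$.
Both cases are impossible.
\end{proof}

\begin{lemma}
\label{lemma:scroll}
The threefold $Y$ is the image under $|M|$ of a scroll
$\FF=\FF(d_1,d_2,d_3)$ with $\sum d_i=d$ and $d_2>0$. If $d_3=0$,
then $d_1-d_2\in\{0,2\}$.
\end{lemma}

\begin{proof}
The threefold $Y$ is smooth along the smooth ample Cartier divisor
$Z$, so its singularities are isolated. If $Y$ is a cone, then $Z$
misses the vertex and is isomorphic to the base. Now apply (B), (C)
and Lemma~\ref{lemma:section}, and recall that $d$ is even.
\end{proof}

Let $\rho\colon V\to\FF$ be the normalization of $\FF$ in the field
$\CC(X)$, and let $D$ be the branch divisor of this double cover.

\begin{lemma}
\label{lemma:cover}
The threefold $V$ is canonical, and $D\in|4M-2(d-2)L|$. For $r\gg0$
the system $|-rK_V|$ defines a birational morphism
$\psi\colon V\to X$, which is an isomorphism if $d_3>0$.
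\end{lemma}

\begin{proof}
As $X$ is the normalization of $Y$ in $\CC(X)$, the morphism
$V\to Y$ factors through a birational morphism $\psi\colon V\to X$.
By (C), it is an isomorphism off the curve $\rho^{-1}(C)$, and
everywhere if $d_3>0$. Hence $-K_V=\psi^*(-K_X)=\rho^*M$. So $V$ is
canonical, $\psi$ is given by $|-rK_V|$, and
$D\sim-2(K_\FF+M)=4M-2(d-2)L$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}
\label{section:proof}

After Section~\ref{section:preliminaries}, two things remain: to
find the triples $(d_1,d_2,d_3)$ when $d\geqslant4$, and to
construct examples.

If $d_3>0$, then $V\simeq X$ has isolated singularities, so
$\mathrm{mult}_CD\leqslant1$. If $d_3=0$, then
$\mathrm{mult}_CD\leqslant3$, because the blow-up of $C$ has
discrepancy $1-\frac12\mathrm{mult}_CD$ for the klt pair
$(\FF,\frac12D)$. Put $m=1$ in the first case and $m=3$ in the
second. The equation of $D$ contains a nonzero term
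$g(t_0,t_1)\,x_1^ix_2^jx_3^{4-i-j}$ with $i+j\leqslant m$, whence
\begin{equation}
\label{eq:inequality}
0\leqslant\deg g\leqslant md_1+(4-m)d_3-2(d-2).
\end{equation}
For $d_3>0$ this says that $d_1+d_2\leqslant4-(d_2-d_3)$. Since $d$
is even, the triple is $(2,1,1)$ or $(2,2,2)$. For $d_3=0$ it says
that $d_2\leqslant4+(d_1-d_2)$. By Lemma~\ref{lemma:scroll}, either
$d_1=d_2\in\{2,3,4\}$, or $d_1=d_2+2$ and $1\leqslant d_2\leqslant6$.
These are the eleven triples of the theorem.

\medskip

We turn to existence. Let $(d_1,d_2,d_3)$ be one of these triples or
$(1,1,0)$; the latter will give case \eqref{case-A}. Put
$d=\sum d_i$, and consider the involution
\begin{equation}
\label{eq:sigma}
\sigma\colon(t_0,t_1;x_1,x_2,x_3)\longmapsto(t_0,-t_1;x_1,-x_2,x_3)
\end{equation}
of $\FF=\FF(d_1,d_2,d_3)$. Define $D\in|4M-2(d-2)L|$ by the
$\sigma$-invariant polynomial
\begin{equation}
\label{eq:trinomial}
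F=\begin{cases}
a\,x_1^4+b\,x_2^4+c\,x_3^4&\text{if }d_3>0,\\
a\,x_1^4+b\,x_2^4+c\,x_1^3x_3&\text{if }d_3=0,
\end{cases}
\end{equation}
where $a,b,c$ are general among the forms in $t_0,t_1$ of the
required degrees that are even in $t_1$. These degrees are $4,0,0$
for $(2,1,1)$ and $0,0,0$ for $(2,2,2)$. For $d_3=0$ they are
$4+2n$, $4-2n$, $4+n-d_2$, where $n=d_1-d_2$.

All the degrees are nonnegative, and only $\deg c$ can be odd. It
follows that $abc$ has no multiple root on $\PP^1$. It also follows
that the linear system of all polynomials \eqref{eq:trinomial} has
no base points if $d_3>0$, and none outside $C$ if $d_3=0$.

Define a $\sigma$-invariant surface $Z\in|M|$ by
\[
x_3=0\ \text{ if }d_3=0,\qquad
t_0^2x_1+t_1x_2=0\ \text{ for }(2,1,1),\qquad
t_0^2x_1+t_1^2x_3=0\ \text{ for }(2,2,2).
\]
It is a $\PP^1$-subbundle of $\FF$, hence smooth, and it misses $C$
if $d_3=0$.

\begin{lemma}
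\label{lemma:branch-curve}
The divisor $D|_Z$ is a smooth curve containing no fixed point of
$\sigma$.
\end{lemma}

\begin{proof}
The fixed points of $\sigma$ lie in the fibres $t_1=0$ and $t_0=0$.
There $\sigma$ multiplies $(x_1,x_2,x_3)$ by $(1,-1,1)$ and by
$\bigl((-1)^{d_1},-(-1)^{d_2},(-1)^{d_3}\bigr)$, respectively. The
surface $Z$ meets each of these fibres in a line $x_i=0$, and in
every case the two remaining coordinates get opposite signs (if
$d_3=0$, use that $d_1-d_2$ is even). So $Z$ contains just four
fixed points. The system \eqref{eq:trinomial} has no base points on
$Z$, so its general member avoids these points and, by Bertini's
theorem, cuts out a smooth curve.
\end{proof}

Let $\rho\colon V\to\FF$ be the double cover $w^2=F$, where the new
variable $w$ has weight $\mu^2\lambda^{2-d}$.

\begin{lemma}
\label{lemma:integral}
The singularities of $V$ are canonical.
\end{lemma}

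\begin{proof}
If $d_3>0$, then $D$ is smooth by Bertini's theorem. Let $d_3=0$. By
Lemma~\ref{lemma:branch-curve}, $D$ is smooth near $Z=\{x_3=0\}$.
The complement of $Z$ is covered by the two charts $x_3=t_j=1$. In
each of them, with coordinates $t=t_{1-j}$, $y=x_1$, $z=x_2$, we
have
\[
F=b(t)z^4+G(t,y),\qquad G=y^3\bigl(a(t)y+c(t)\bigr).
\]
Let $dA$ be the area form on $\CC$. Where $bG\neq0$, the
substitution $z=(G/b)^{1/4}\zeta$ gives
\[
\int_\CC\frac{dA(z)}{|bz^4+G|}
=|bG|^{-1/2}\int_\CC\frac{dA(\zeta)}{|\zeta^4+1|},
\]
and the last integral is finite. Since $abc$ has no multiple root,
the plane curve $b\,y\,(ay+c)=0$ is reduced and has normal
crossings. Indeed, the curve $ay+c=0$ is the graph of $-c/a$. It is
transversal to the lines $t=\mathrm{const}$, and it meets $y=0$
transversally at the roots of $c$, where $b\neq0$. Therefore
\[
|bG|^{-1/2}=|b|^{-1/2}\,|y|^{-3/2}\,|ay+c|^{-1/2}
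\]
is locally integrable, all the exponents being greater than $-2$. By
Fubini's theorem $1/|F|$ is locally integrable, and (D) applies.
\end{proof}

Lift $\sigma$ to the involution
$\theta\colon(t;x;w)\mapsto(\sigma(t;x);-w)$ of $V$. At a fixed
point of $\theta$, this change of signs agrees with the action of
some $(\lambda,\mu)\in(\CC^*)^2$. A nonzero $t_j$ gives
$\lambda=\pm1$, and then a nonzero $x_i$ gives $\mu=\pm1$. As $d$ is
even, we get $-w=\mu^2\lambda^{2-d}w=w$. So every fixed point of
$\theta$ lies over a fixed point of $\sigma$ on $D$. By
Lemma~\ref{lemma:branch-curve}, the invariant surface $\rho^*Z$ is
smooth and $\theta$ acts freely on it.

Let $Y$ be the image of $\FF$ under $|M|$, and let
$V\stackrel{\psi}{\to}X\stackrel{\varphi}{\to}Y$ be the Stein
factorization. By (C), $\psi$ contracts no divisor and is an
isomorphism near $\rho^*Z$. By (D) we have $-K_V=\rho^*M$. Hence
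$-K_X=\varphi^*\OO_Y(1)$ is ample and Cartier, and $K_V=\psi^*K_X$.
Thus $X$ is a canonical Gorenstein Fano threefold with $-K_X^3=2d$,
and $\psi$ is given by $|-rK_V|$ for $r\gg0$. In particular,
$\theta$ descends to an involution $\tau$ of $X$. It acts freely on
the smooth surface $S=\psi(\rho^*Z)\in|-K_X|$, which is a
$\mathrm{K3}$ surface by adjunction and \eqref{eq:vanishing}.
Finally,
\[
H^0(X,-K_X)=H^0(\FF,M)\oplus H^0\bigl(\FF,-M+(d-2)L\bigr)=H^0(\FF,M).
\]
So the anticanonical morphism of $X$ is the double cover $\varphi$,
which is not an embedding.

This realizes the eleven cases in \eqref{case-B}. For $(1,1,0)$ we
have $d=2$, and $X$ belongs to case \eqref{case-A} by
Lemma~\ref{lemma:degree-four}. \qed

\end{document}
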